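\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\irk}{irk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcd}{lcd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\ol}{\overline}
\newcommand{\qb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

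\begin{document}
\title[Local cohomology and orthogonal and symplectic determinantal varieties]{Local cohomology with support in orthogonal and symplectic determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbit closures of $\GL(E)\times\Sp(F)$ and $\GL(E)\times\Or(F)$ in $\Hom(E,F)$ are obtained by bounding the rank of a map and the rank of the form that it induces on $E$. Over the complex numbers, we determine the $\D$-module composition factors, and their weights, of all local cohomology modules of the polynomial ring with support in any of these varieties. The answer is an explicit sum of products of Gaussian binomial coefficients, valid for all dimensions and ranks. We deduce closed formulas for the local cohomological dimension, and we find the characteristic cycles of the intersection cohomology modules.
\end{abstract}

\maketitle

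\section{Introduction}

Kac's list \cite{kac} of irreducible representations with finitely many orbits contains three families that depend on two parameters. The first is the family of generic matrices. For these, and for symmetric and skew-symmetric matrices, Raicu and Weyman \cite{rw1,rw2} computed the $\D$-module composition factors of local cohomology with support in each orbit closure, and Perlman \cite{per1,per2} computed the weights of these factors. In this paper we solve the same problem for the other two families. Their orbit closures were studied by Lovett \cite{lov} and by L\H{o}rincz \cite{lor}, who gives the study of equivariant $\D$-modules and local cohomology as a motivation for his work.

\medskip

Let $E,F$ be complex vector spaces of dimensions $e,f$, and let $\beta$ be a non-degenerate alternating or symmetric form on $F$. Accordingly, put $G=\GL(E)\times\Sp(F)$ or $G=\GL(E)\times\Or(F)$. Let $X=\Hom(E,F)$ and $S=\C[X]$. The $G$-orbits are
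\[O_{r,s}=\{\phi\in X:\ \rank\phi=r,\ \rank\phi^*\beta=s\},\qquad 0\le s\le r\le e,\quad 2r-s\le f,\]
with $s$ even in the symplectic case. The closure $\ol O_{r,s}$ is defined by the two corresponding inequalities. To an orbit $O=O_{r',s'}$ we attach the integers
\begin{equation}\label{eq:abk}
a=e-r',\qquad k=r'-s',\qquad b=f-2r'+s'.
\end{equation}
For $\phi\in O$, they are the dimensions of $A=\ker\phi$, of the radical $K$ of $\im\phi$, and of $B=(\im\phi)^\perp/K$. The codimension of $O$ is $a(b+k)+\binom k2$ in the symplectic case and $a(b+k)+\binom{k+1}2$ in the orthogonal case.

Let $L_O$ be the intersection cohomology $\D$-module of $\ol O$. In the orthogonal case with $b\geq 1$, let $L_O^-$ be the simple equivariant $\D$-module given by the character $\det_B$ of the stabilizer of $\phi$.

Let $Z$ be an orbit closure. Each $H^j_Z(S)$ is an equivariant $\D$-module of finite length. It underlies a mixed Hodge module \cite{sai}, with $S$ taken of weight $ef$. For a simple equivariant module $L$ with support $\ol O$, put
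\[m_Z(L)=\sum_{w,l}\big[\Gr^W_{ef+j+l}H^j_Z(S):L\big]\,v^wt^l,\qquad\text{where } j=\codim O-w-l .\]
We write $q=v^2$ and give $v,t$ degree one. Thus a monomial of degree $i$ in $m_Z(L)$ stands for a composition factor $L$ of $H_Z^{\codim O-i}(S)$.

All our formulas involve the same power series in two further variables $R,T$. Put $u_0=-1$ and $u_n=tq^n$ for $n\ge1$, and let
\[\Delta_n=\frac1{1-R}\prod_{i=0}^{n-1}(1+u_iR),\qquad \Pi_n=\frac1{1-T}\prod_{i=0}^{n-1}(1+u_{2i}T).\]
For $0\le a\le b$ let $d=\max(0,a-\lceil b/2\rceil)$. Let $c=\lfloor a/2\rfloor-d$ if $b$ is even or $a=0$, and $c=\lfloor (a-1)/2\rfloor-d$ otherwise. For $\kappa\geq 0$ define
\begin{multline}\label{eq:P}
P(a,b,\kappa)=\sum_{i=0}^c\ \sum_{m+l\le d}\qb ci{q^2}\qb dm{q^2}\qb{d-m}lq
\big(tq^{2\lfloor (a+b)/2\rfloor-2c-i}R^2\big)^i\\
\cdot\big(t^2q^{2(a-d-i+\kappa)-1}R^2T\big)^m\big(tq^{n+l}R\big)^l\,\Delta_n\,\Pi_{\kappa+i},
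\end{multline}
where $m,l\geq0$ and $n=a-d-2i-m-l$. There is one exception: if $\kappa=0$ and $a=b=2d>0$, the sum of the terms with $n=0$ is replaced by
\[t^dq^{d^2}R^d\,\Delta_0\Pi_0\prod_{i=0}^{d-1}(1+u_{2i}RT).\]
For $a>b$ put $P(a,b,\kappa)=P(b,b,\kappa)$. All coefficients of $P$ are non-negative.

In the next two theorems $Z=\ol O_{r,s}$, and $O=O_{r',s'}$ is an orbit in $Z$ with invariants (\ref{eq:abk}). We put
\[\rho=r-r',\qquad\sigma=s-s',\qquad\tau=\lfloor\sigma/2\rfloor,\qquad \theta=1+u_{b+k-1}RT,\]
and we write $\langle\,\cdot\,\rangle$ for the coefficient of $R^\rho T^\tau$. We state the symplectic result first.

\begin{theorem}\label{mainsymp}
For $G=\GL(E)\times\Sp(F)$ the simple equivariant $\D$-modules are the $L_O$. They have irreducible characteristic cycles, and
\[m_Z(L_O)=\begin{cases}\langle\theta\, P(a,b,\lfloor k/2\rfloor)\rangle&\text{if $k$ is odd and $a>b$},\\ \langle P(a,b,\lfloor k/2\rfloor)\rangle&\text{otherwise.}\end{cases}\]
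\end{theorem}

In the orthogonal case non-trivial local systems appear.

\begin{theorem}\label{mainorth}
For $G=\GL(E)\times\Or(F)$ every composition factor of $H^\bullet_Z(S)$ has the form $L_O$ or $L_O^-$. If $\sigma$ is odd, then $m_Z(L_O^-)=0$, while $m_Z(L_O)$ is $\langle P(a,b,0)\rangle$ for $k=0$ and is zero for $k>0$. If $\sigma$ is even, then
\begin{align*}
m_Z(L_O)&=\big\langle\theta_0\,P(a,\max(b-1,0),\lceil k/2\rceil)\big\rangle,\\
m_Z(L_O^-)&=\begin{cases}\big\langle\theta_1\,tv^{b-2}R\,P(a-1,b-2,\lfloor k/2\rfloor+1)\big\rangle&\text{if $a\ge1$ and $b$ is even},\\0&\text{otherwise.}\end{cases}
\end{align*}
Here $\theta_\varepsilon=\theta$ if $a\ge b\ge1$ and $k\equiv\varepsilon\pmod 2$, and $\theta_\varepsilon=1$ otherwise.
\end{theorem}

For $\SO(F)$ the only new orbit closures are the two components of $\ol O_{f/2,0}$, which are treated in Proposition \ref{prop:SO}. The characteristic cycles in the orthogonal case are given in Corollary \ref{cor:cc}.

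Let $\lcd Z$ be the largest $j$ with $H^j_Z(S)\ne0$. We use the convention $\binom n2=0$ for $n<2$.

\begin{theorem}\label{mainlcd}
Let $Z=\ol O_{r,s}\ne X$. If $r<e$ and $2r-s\le f-2$, then for both groups
\[\lcd Z=ef-(r+1)^2+1 .\]
Otherwise $Z$ equals $Y_s=\{\rank\phi^*\beta\le s\}$, and
\[\lcd Z=\begin{cases}
\binom e2-\binom{e-f}2-\binom{s+2}2+1&\text{in the symplectic case},\\[2pt]
\binom{e+1}2-\binom{e-f+1}2-\binom{s+2}2+1&\text{in the orthogonal case, $s$ even},\\[2pt]
\binom e2-\binom{e-2\lfloor f/2\rfloor}2-\binom{s+1}2+1&\text{in the orthogonal case, $s$ odd}.
\end{cases}\]
\end{theorem}

For example, take the symplectic case with $e=4$, $f=6$ and $Z=\ol O_{2,0}$. The orbits $O_{2,0},O_{1,0},O_{0,0}$ have codimensions $9,15,24$, and their polynomials are $1$, $t(q+q^2)$ and $t^2(q^3+q^4)+tq^7$. So their simple modules occur in the cohomological degrees $\{9\}$, $\{10,12\}$ and $\{9,14,16\}$.

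Some special cases were known. The orbit closures defined by the rank of $\phi$ alone are covered by \cite{rw1,per1}, and their module structure is described in \cite{lr}. The orthogonal case with $f=4$ is treated by L\H{o}rincz and Perlman \cite{lp}. For the nullcones $Y_0$, Jeffries, Pandey, Singh and Walther \cite{jpsw} found the local cohomological dimension, and the top local cohomology module when $e$ is large enough. The characteristic cycles for the $\Sp(F)$- and $\SO(F)$-orbits on Grassmannians, which describe ours along matrices of a fixed rank, are due to Timchenko \cite{tim}. We do not determine here the extensions between the composition factors.

\smallskip

\textbf{Proof outline:} The method of \cite{rw1,rw2} rests on $S$ being multiplicity-free, which in general fails here. We instead read the multiplicities from Morse groups in the sense of \cite{gm}. We realize these as the exponential cohomology \cite{ks} of a linear function on a normal slice. Row and column operations bound them from above in terms of smaller slices. Fixed points of circle actions bound them from below. The two bounds agree, which gives a recursion solved by (\ref{eq:P}). Finally, weights separate the contributions of the different simple modules.

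\section{Preliminaries}

We begin with the recursion behind (\ref{eq:P}). For $j\ge0$ define $P_j(a,b,\kappa)$ as follows. If $a>b$ it is $P_j(b,b,\kappa)$. If $a\le\min(1,b)$ it is $\Delta_{j+a}\Pi_\kappa$. Further,
\begin{align}
P_j(a,b,\kappa)&=P_{j+1}(a-1,b-2,\kappa),\label{eq:P1}\\
P_j(a,b,\kappa)&=P_{j+2}(a-2,b-4,\kappa)+tq^{a+b+2j-3}R^2P_j(a-2,b-4,\kappa+1),\label{eq:P2}\\
P_j(a,a,\kappa)&=P_{j+1}(a-2,a-2,\kappa)+tq^{a+j-1}R(1+u_{a+j+2\kappa-2}RT)P_j(a-2,a-2,\kappa).\label{eq:P3}
\end{align}
Here (\ref{eq:P1}) applies for $b>a\ge1$ with $b-a$ odd, (\ref{eq:P2}) for $b>a\ge2$ with $b-a$ even, and (\ref{eq:P3}) for $a\ge2$.

\begin{lemma}\label{lem:P}
We have $P_0=P$. Moreover, the following hold for $a\le b$.
\begin{enumerate}
\item At $t=0$, the series $P(a,b,\kappa)$ involves $R$ only if $a=0$, and $T$ only if $\kappa=0$.
\item For $\rho\gg0$ the coefficient of $R^\rho$ is zero unless $a=0$ or $a,b$ are both even. In these cases it is $t^{a/2}q^{a(2b-a)/4}\,\Pi_{\kappa+a/2}$, and the monomial in front has degree $ab-\binom a2$.
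\item If $2\tau\le r<a$ and $r<\lceil b/2\rceil+\tau$, the coefficient of $R^rT^\tau$ in $P(a,b,0)$ contains a monomial of degree $(r+1)^2-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
To compute $P_0$ we apply (\ref{eq:P1}) at most once, then (\ref{eq:P2}) $c$ times, and then (\ref{eq:P3}) $d$ times. The exponent of $q$ in (\ref{eq:P2}) starts at $2\lfloor(a+b)/2\rfloor-3$. It drops by $2$ or $6$ according to the term chosen. Summing over the ways to choose the second term $i$ times gives the factors $\qb ci{q^2}(\cdots)^i$ of (\ref{eq:P}).

Expand the right side of (\ref{eq:P3}) into three terms, under which $a+j$ drops by $1,2,2$. Choosing them $d-m-l$, $l$, $m$ times, in this order, gives the factors $(\cdots)^m(\cdots)^l\Delta_n\Pi_{\kappa+i}$. Moving a second term in front of a first one multiplies the result by $q$. Moving a third term in front of either of the others multiplies it by $q^2$. This gives the other two Gaussian coefficients. The factor $u_0$ occurs in (\ref{eq:P3}) only in the stated exception.

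Part (1) and the vanishing in (2) are visible in (\ref{eq:P}). The value in (2) follows by induction from the last terms of (\ref{eq:P2}) and (\ref{eq:P3}) with $j=0$. For (3), take $i=l=0$ and $m=\max(0,r+1-a+d)$, so that $m\le\min(\tau,d)$. The lowest monomial of the coefficient of $R^{r-2m}$ in $\Delta_n$ has degree $(r+1-2m)^2-1$. Adding $4m(a-d)$ gives $(r+1)^2-1$.
\end{proof}

Next we recall exponential cohomology, see \cite[Section 4]{ks} and \cite[Appendix]{fsy}. For a variety $Y$ with a regular function $g$, put
\[H_c^\bullet(Y,g)=H_c^\bullet(\{\operatorname{Re}g\le C\},\Q),\qquad C\gg0 .\]
These groups carry the exponential mixed Hodge structure given by $g_!\Q_Y$, taken modulo constant mixed Hodge modules on the affine line. They have long exact sequences for closed subvarieties and satisfy the K\"unneth formula, compatibly with weights. We record them by
\[[Y,g]=\sum_{i,w}\dim\Gr^W_wH^i_c(Y,g)\,v^wt^{i-w}.\]
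Then $[\C,0]=q$, $[\C,x]=0$ and $[\C^*,x]=t$. A non-degenerate quadratic form in $n$ variables gives $v^n$, and its orthogonal group acts on this line by the determinant. A bundle of affine spaces contributes zero if $g$ is affine and non-constant on each fiber.

We use two consequences constantly. The first is a form of the dimensional reduction of \cite{ks}. Suppose the additive group acts on $Y$ with $g(\lambda\cdot y)=g(y)+\lambda h(y)$. Then $h$ is invariant, and $\{h\ne0\}$ is a product $Y'\times\C$ on which $g$ is the projection. Hence $H^\bullet_c(Y,g)=H^\bullet_c(h^{-1}(0),g)$, and we say that the action \emph{forces} $h=0$. Secondly, suppose a closed subset $Y_0\subset Y$ lies in a closed subset that has such an action with $h=1$. Then restriction from $Y$ to $Y_0$ is zero, and we say that it \emph{vanishes by translation}.

\begin{lemma}\label{lem:line}
Let $\C^*$ act on $Y$, let $g$ be invariant, and let $h$ be a function of weight $\pm2$. Put
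\[\Phi=[Y,g+h],\qquad\Psi=[h^{-1}(1),g],\qquad\Gamma=[h^{-1}(0),g],\]
and indicate by $\pm$ the eigenspaces of $-1\in\C^*$.
\begin{enumerate}
\item $\Phi^-=v\Psi^-$.
\item $\Phi^+\le\Gamma+t\Psi^+$ coefficientwise, with equality if $\Gamma$ or $\Psi^+$ is zero.
\item If $\Phi^+=0$, then $\Gamma=\Psi^+$ and $[Y,g]=q\Gamma$.
\end{enumerate}
The same holds on the eigenspaces of any involution that commutes with $\C^*$ and preserves $g$ and $h$.
\end{lemma}

\begin{proof}
We have $\{h\ne0\}=(\C^*\times h^{-1}(1))/\{\pm1\}$, and $[\C^*,x^2]=t+v$ with eigenvalues $+1$ and $-1$. So this open set contributes $t\Psi^++v\Psi^-$ to $\Phi$. As $\C^*$ is connected, $\Gamma=\Gamma^+$. The long exact sequence gives (1), (2) and the first claim of (3). For the last claim, apply (2) to $Y\times\C$ with coordinate $x$ on $\C$, taking $g+xh$ and $x$ in place of $g$ and $h$. The three quantities become $q\Psi$, $\Phi$ and $[Y,g]$.
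\end{proof}

We now describe the slices. Let $\phi_0\in O$. Write $E=E_0\oplus K\oplus A$ and $F=E_0\perp(K\oplus K^*)\perp B$, with $\phi_0$ the identity on $E_0\oplus K$ and zero on $A$. Let
\[N=N(A,B,K)=\{(x,y,z):\ x\in\Hom(A,B),\ y\in\Hom(A,K^*),\ z\text{ a form on }K\},\]
where forms have the same symmetry as $\beta$. We send $(x,y,z)$ to $\phi=\phi_0+x+y+z'$, where $z':K\to K^*$ is the fixed multiple of $z$ for which $\phi^*\beta|_K=z$. This is a normal slice to $O$.

The form $\Omega=\phi^*\beta$ on $K\oplus A$ has the blocks $z$, $y$ and $x^*\beta$. The ranks of $\phi$ and $\phi^*\beta$ exceed those at $\phi_0$ by
\[\rk=\rank\big((x,y):A\to B\oplus K^*\big),\qquad\irk=\rank\Omega .\]
In particular $Z\cap N=\{\rk\le\rho,\ \irk\le\sigma\}$. The isometries of $B$, and the automorphisms of $K\oplus A$ that preserve $A$, act on the pairs $(x,\Omega)$. So they act on $N$, preserving $\rk$ and $\irk$.

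A linear function on $N$ has the form $g=\tr(\xi x)+\eta(y)+\zeta(z)$, with $\xi:B\to A$, $\eta\in A\otimes K$ and $\zeta:K^*\to K$. We call $g$ \emph{generic} if it lies in the open orbit of the stabilizer of $\phi_0$ on the conormal space. The unipotent radical of the stabilizer changes $\eta$ by arbitrary elements of $\im\xi\otimes K+A\otimes\im\zeta$. Hence $g$ is generic if $\xi$, $\beta|_{\ker\xi}$ and $\zeta$ have maximal rank and $\eta=0$, with one exception. In the symplectic case with $k$ odd and $a>b$, we take $\eta=\Omega(\alpha_1,\nu_0)$ with $\alpha_1\in A\setminus\im\xi$ and $\nu_0\in K\setminus\im\zeta$.

Let $g$ be generic. The Morse group $\mu_O(L)$ of an equivariant $\D$-module $L$ is the stalk at the origin of the vanishing cycles of $g$ on the restriction to $N$ of its perverse sheaf. The functor $\mu_O$ is exact, and $\dim\mu_O(L)$ is the multiplicity of the conormal variety of $O$ in the characteristic cycle of $L$, see \cite{gm,kash}. If $L$ is simple with support $\ol O$, then $\mu_O(L)$ is the fiber of its local system.

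\begin{proposition}\label{prop:morse}
Let $g$ be generic, $j=\codim O-i$ and $l=i-w$. Then
\[\Gr^W_wH^i_c(Z\cap N,g)\otimes\C\cong\mu_O\big(\Gr^W_{ef+j+l}H^j_Z(S)\big),\]
equivariantly for any reductive subgroup of $G$ fixing $\phi_0$, $N$ and $g$.

Let $Z'\subset Z$ be open, dense and $G$-stable, and let $\mathcal L$ be an equivariant rank one local system on $Z'$. The Morse group at $O$ of the intermediate extension of $\mathcal L$ is a subquotient of the part of $H^\bullet_c(Z'\cap N,\mathcal L,g)$ where weight equals degree, that is, of the part with $t$-exponent zero.
\end{proposition}

\begin{proof}
By scaling $K$, $A$ and (in the exceptional case) $\alpha_1$, we find a one-parameter subgroup of $G$ that contracts $N$ to the origin and for which $g$ has weight $2$. So $N$ is transversal to all orbits. Thus restriction to $N$, shifted by $-\dim O$, is exact on equivariant mixed Hodge modules and lowers weights by $\dim O$.

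Let $\mathcal M$ be such a restriction. A generic $g$ lies in the conormal variety of no other orbit, so by homogeneity its vanishing cycles on $\mathcal M$ are supported at the origin. Homogeneity also identifies $(N,g^{-1}(1))$ in cohomology with a small ball and its Milnor fiber. Therefore the vanishing cycles of $g_*\mathcal M$ at $0$ are the Morse group, and dually the same holds for $g_!\mathcal M$. Both complexes are smooth on $\C^*$, so $g_!\mathcal M\to g_*\mathcal M$ is an isomorphism modulo constants.

It follows that $H^\bullet_c(N,\mathcal M,g)$ is the Morse group, placed in degree zero. It is pure of the same weight as $\mathcal M$ when $\mathcal M$ is pure, since $g_!$ does not raise weights and $g_*$ does not lower them.

For the first claim, apply this to the perverse cohomology of $\Q_Z$ in degree $i+\dim O$. Its dual is $H^j_Z(S)$ up to a Tate twist by $ef$. The simple equivariant modules are self-dual, because the component groups of the stabilizers have exponent at most $2$. For the second claim, the intermediate extension is a subquotient of weight $\dim Z$ of the perverse cohomology, in degree $\dim Z$, of the extension by zero.
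\end{proof}

\section{Reduction to smaller slices}

This section treats both groups. Consider a variety $Y$ with a function $g$ and two lower semicontinuous integer-valued functions $\rk,\irk$. For $\sigma\geq 0$ we attach to it the pair of series
\[M_\sigma(Y)=\Big(\sum_\rho[\{\rk\le\rho,\irk\le\sigma\},g]\,R^\rho,\ \ \sum_\rho[\{\rk=\rho,\irk\le\sigma\},g]\,R^\rho\Big).\]
We put
\[M=\sum_{\tau\ge0}M_{2\tau}T^\tau\ \text{ in the symplectic case},\qquad M=\sum_{\tau\ge0}M_{2\tau+1}T^\tau\ \text{ in the orthogonal case}.\]
For a slice $N$ with a generic function we write $M_\sigma(a,b,k)$ and $M(a,b,k)$. Define an operator on pairs of series by
\[D(f_1,f_2)=\big(f_2(qR),\ (1+tR)f_2(qR)\big).\]
It satisfies $DR=qRD$. Inequalities between series are coefficientwise.

\begin{lemma}\label{lem:row}
Let $A=I\oplus A'$, and let $V\subset N(A,B,K)$ be a linear subspace containing $N'=N(A',B,K)$. On $Y=\Hom(A,I)\times V$, with first coordinate $p$, put $\rk=\rank(p,x,y)$ and $\irk=\rank\Omega$. Let $g=\tr(p|_I)+g'$, where $g'$ is a function on $V$. Then $M(Y)=D^{\dim I}M(N',g')$.
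\end{lemma}

\begin{proof}
Let $p_1$ be the first row of $p$, which enters $g$ through $p_1(\alpha_1)$. Consider the locus $\rk\le\rho$. Where the other rows of $(p,x,y)$ have rank less than $\rho$, the row $p_1$ is free and the contribution is zero. Elsewhere $p_1$ ranges over their span, of dimension $\rho$. The function $p_1(\alpha_1)$ is constant on this span exactly when all the other rows kill $\alpha_1$. So we get $q^\rho$ times the locus $\rk=\rho$ of the space with $\alpha_1$ and $p_1$ deleted.

Restriction from $\rk\le\rho$ to $\rk\le\rho-1$ vanishes by translation of $p_1$, which gives the second series. Now induct on $\dim I$.
\end{proof}

\begin{lemma}\label{lem:column}
Let $\xi$ be injective, $\zeta$ non-degenerate and $A=\im\xi\oplus A_0$. If $\eta\in A_0\otimes K$, then $M_\sigma(N,g)=M_\sigma(b,b,k)$.
\end{lemma}

\begin{proof}
Adding vectors of $A_0$ to the basis vectors of $\im\xi$ forces $x|_{A_0}=0$. After this $\Omega|_{A_0}=0$, and adding vectors of $A_0$ to the basis vectors of $K$ forces $y|_{A_0}=0$.
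\end{proof}

In the rest of this section, $k$ is even in the symplectic case.

\begin{lemma}\label{lem:K}
The pair $M_\sigma(a,b,k+2)$ is $q^\sigma$ times the pair of series formed from the locus $\sigma-1\le\irk\le\sigma$ of the slice of type $(a,b,k)$. If $k\ge1$, it equals $q^\sigma\big(M_\sigma(a,b,k)+tM_{\sigma-2}(a,b,k)\big)$.
\end{lemma}

\begin{proof}
Write $K=K'\oplus\langle\nu_1,\nu_2\rangle$ and $g=\Omega(\nu_1,\nu_2)+g'$, and let $\Omega'=\Omega|_{K'\oplus A}$. Adding vectors of $K'\oplus A\oplus\C\nu_1$ to $\nu_2$ forces $\Omega(\nu_1,\cdot)$ to vanish on this subspace. Where $\rank\Omega'\le\sigma-2$, the entry $\Omega(\nu_1,\nu_2)$ is free and the contribution is zero. Elsewhere this entry vanishes, and the row of $\nu_2$ restricts to an element of the row space of $\Omega'$. So it does not affect $\rk$.

In the symplectic case the possible rows form a vector bundle of rank $\sigma$. In the orthogonal case with $\sigma\geq1$, split off a non-degenerate part of rank $\sigma-1$ locally on the base. The family becomes $\C^{\sigma-1}$ times a base change of the restriction map between forms of rank at most one, which is $(\C^n\oplus\C)/\{\pm1\}\to\C^n/\{\pm1\}$. In both cases the direct image with compact supports is $\Q(-\sigma)[-2\sigma]$.

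For $k\geq1$, restriction from $\irk\le\sigma$ to $\irk\le\sigma-2$ vanishes by translation of $z$ by a form of rank at most two. This gives the last claim.
\end{proof}

Put
\[M^\diamond(b,k)=(1+tq^{b+k}RT)\,M(b,b,k),\]
except that for $b=k=0$ the first series is multiplied by $1-RT$ instead. Thus the first series of $D^jM^\diamond(b,k)$ is always $1+u_{b+k+j}RT$ times that of $D^jM(b,b,k)$.

Our lower bounds come from the inequality $\dim H^\bullet_c(Y^{\C^*},g)\le\dim H^\bullet_c(Y,g)$, valid for a $\C^*$-action preserving $g$. It is the usual inequality for circle actions \cite[Chapter III]{bre}, applied to $\{\operatorname{Re}g\le C\}$.

To compute with the fixed loci, triangulate the one-point compactification of $\{\operatorname{Re}g\le C\}$ compatibly with $\rk$ and $\irk$. Give each open simplex the bidegree $(\rk,\irk)$. We obtain a finite complex $\mathcal C(Y)$ of free bigraded modules over $\Lambda=\Q[R,U]$. At $v=t=1$, the two series of $Y$ count the homology of $\mathcal C(Y)$ and of $\mathcal C(Y)/R$. By the K\"unneth formula, applied to each product of strata, $\mathcal C(Y\times Y')\simeq\mathcal C(Y)\otimes_\Lambda\mathcal C(Y')$.

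For a slice of type $(a,b,k)$, the derived tensor products with the following modules have the following series at $v=t=1$:
\begin{equation}\label{eq:tensor}
\Lambda/(R):\ DM(a,b,k),\qquad\Lambda/(U^2):\ M(a,b,k+2),\qquad\Lambda/(RU^2):\ M^\diamond(b,k)\ \text{ if }a\ge b .
\end{equation}
The first is the definition of $D$, and the second is Lemma \ref{lem:K}. For the third, use Lemma \ref{lem:column}. If $(b,k)\neq(0,0)$, then $RU^2$ acts as zero on homology, by translation of $x$ by a map of rank one or of $z$ by a form of rank at most two. If $b=k=0$, the complex is quasi-isomorphic to $\Lambda$.

\begin{lemma}\label{lem:lower}
Let $a\ge2$. At $v=t=1$ we have
\begin{align*}
M(a,a,k)&\ge DM(a-2,a-2,k)+R\,M^\diamond(a-2,k),\\
M(a,b,k)&\ge D^2M(a-2,b-4,k)+R^2M(a-2,b-4,k+2)\qquad(b-a\geq2\text{ even}).
\end{align*}
\end{lemma}

\begin{proof}
Identify $A$ with $(\ker\xi)^\perp\subset B$. For the first inequality, let $\C^*$ act with weights $\pm1$ on a hyperbolic plane of $A=B$. The fixed locus is the slice of type $(a-2,a-2,k)$ times $Y=\{(p,p')\in\C\times\C\}$, with $g=p+p'$ on $Y$. Here $\rk$ counts the non-zero elements among $p,p'$, and $\irk$ is $2$ if $pp'\ne0$ and $0$ otherwise.

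A minimal model of $\mathcal C(Y)$ has one generator for each cohomology class of each stratum. These have bidegrees $(0,0),(1,0),(1,0),(2,2)$ and homological degrees $0,1,1,2$. The complex is exact at $R=U=1$. So up to homological shifts it is $\Lambda/(R)\oplus R\cdot\Lambda/(RU^2)$, and we apply (\ref{eq:tensor}).

For the second inequality, let $\C^*$ act also on a hyperbolic plane of $\ker\xi$, with the same weights. Now $Y=\{(p,p')\in\C^2\times\C^2\}$ with $g=p_1+p_1'$, and the dot product $p\cdot p'$ replaces $pp'$. The locus $\rk=2$ gives $t^2$. Projecting to $p'$ shows that the quadric $p\cdot p'=0$ gives $tq$. Hence the strata of bidegrees $(0,0),(1,0),(2,0),(2,2)$ give $1$, $2t$, $t^2+tq$ and $t^2q$.

By minimality there is no differential between the two generators of bidegree $(2,0)$. So the complex splits into its parts of homological degrees $\le2$ and $\ge3$, both exact at $R=U=1$. Up to shifts it is therefore $\Lambda/(R)\oplus R\cdot\Lambda/(R)\oplus R^2\cdot\Lambda/(U^2)$. The first two summands form the derived tensor square of $\Lambda/(R)$, so (\ref{eq:tensor}) applies again.
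\end{proof}

We turn to the upper bounds. Let $K=K'\oplus\C\nu_0$ with $\dim K'=k$, and let $g'$ be generic on $N(A,B,K')$. Write $N^\flat(a,b,k)$ for $N(A,B,K)$ with the function
\[g_0=g'\ \text{ if }a\le b,\qquad g_0=g'+\Omega(\alpha_1,\nu_0)\ \text{ if }a>b,\]
where $\alpha_1\notin\im\xi$. Put $h=\Omega(\nu_0,\nu_0)$. The group $\C^*$ acts by scaling $\nu_0$, and by scaling $\alpha_1$ inversely if $a>b$. It preserves $g_0$.

\begin{lemma}\label{lem:flat}
The locus $h=0$ of $N^\flat(a,b,k)$ has series $M(a,b,k)$ if $a\le b$, and $M^\diamond(b,k)$ if $a>b$.
\end{lemma}

\begin{proof}
Let $\ell=\Omega(\cdot,\nu_0)$. Adding multiples of $\nu_0$ to the basis vectors of $K'$ forces $\ell|_K=0$.

Suppose $a\le b$. For $u\in B$, consider $(x,y,z)\mapsto(x+u\ell,y,z)$. This is a row operation on $(x,y)$. Its effect on $\Omega$ is that of adding suitable multiples of $\nu_0$ to the basis vectors of $A$. So it preserves $\rk$ and $\irk$. Since $\xi$ is onto, it forces $\ell=0$, and the claim follows.

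Suppose $a>b$, and write $A=A'\oplus\C\alpha_1$ with $\im\xi\subset A'$. Adding vectors of $A'$ to $\alpha_1$ forces $\ell|_{A'}=0$. If $b=k=0$, only the line with coordinate $\ell(\alpha_1)$ remains, and the claim is immediate.

In general, the locus $\ell(\alpha_1)=0$ gives $M(b,b,k)$ by Lemma \ref{lem:column}. Where $\ell(\alpha_1)\ne0$, the other $b+k$ entries of the column of $\alpha_1$ are free, and $(\rk,\irk)$ exceeds its value on $N(A',B,K')$ by $(1,2)$. This locus gives $tq^{b+k}RT\,M(b,b,k)$. So $M^\diamond(b,k)$ is an upper bound. The fixed locus of $\C^*$ is $N(A',B,K')\times\C$, and the complex of the second factor is $\Lambda/(RU^2)$. By (\ref{eq:tensor}) the bound is attained.
\end{proof}

\begin{lemma}\label{lem:square}
Let $\delta=1$ in the symplectic case and $\delta=0$ in the orthogonal case. For $a\ge2$,
\[M(a,a,k)\le DM(a-2,a-2,k)+tq^{a-2+\delta}R\,M\big(N^\flat(a-1,a-2,k)\big).\]
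\end{lemma}

\begin{proof}
Identify $A=B=\langle\alpha_1,\nu_0\rangle\perp B'$, where $\alpha_1,\nu_0$ is a hyperbolic pair. Write $x=p\,\alpha_1+p'\nu_0+x'$ with $p,p'\in A^*$. Then
\[g=p(\alpha_1)+p'(\nu_0)+\tr(x'|_{B'})+\zeta(z).\]
Adding vectors of $A_0=\C\alpha_1\oplus B'$ to the basis vector $\nu_0$ of the source forces $p'|_{A_0}=0$. Put $\lambda=p'(\nu_0)$. Where $\lambda=0$, the row $p$ does not affect $\Omega$, and Lemmas \ref{lem:row} and \ref{lem:column} give the first term.

Where $\lambda\ne0$, consider the point $(x'|_{A_0},\Omega)$ of $N(A_0,B',K\oplus\C\nu_0)$. It has the same $\irk$, and its $\rk$ is one less. Put $n=x'(\nu_0)$. For $\alpha\in A_0$ we have
\[\Omega(\alpha,\nu_0)=\lambda p(\alpha)+\beta(x'\alpha,n).\]
So the new point, together with $\lambda$ and $n$, and with $p(\nu_0)$ if $\delta=1$, gives coordinates on this locus.

On $A_0$, the matrix $(p,x')$ is obtained from $(\Omega(\cdot,\nu_0),x')$ by left multiplication with an invertible matrix depending only on $(\lambda,n)$. Inside the trace we can move this matrix to the right, where it is a change of basis of $A_0$. After this change of basis $g=\lambda+g_0$, which gives the second term.
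\end{proof}

For the last reduction let $\gamma\le\min(a,b-a)$. Here $\gamma=2$ in the symplectic case with $a$ even, and $\gamma=1$ in all other cases. Write
\[A=I\oplus A',\qquad B=(I\oplus I^*)\perp B',\qquad x=(p,p',x'),\qquad\dim I=\gamma,\]
and view $w=p'|_I$ as a bilinear form on $I$. Let $g'=\tr(\xi'x'|_{A'})+\zeta(z)$ be generic on $N(A',B',K)$. Then $\xi'$ is onto and its kernel is non-degenerate.

Put $g_0=\tr(p|_I)+g'$. Put $h=w$ in the orthogonal case, $h=w_{12}-w_{21}$ if $\gamma=2$, and $h=0$ in the remaining case. Then $g_0+h$ is generic on $N$. In the symplectic case, the isometries $p\mapsto p+sp'$ with $s:I^*\to I$ symmetric force $w$ to be alternating. So in all cases we may replace $N$ by the subspace $Y$ on which $w$ has the symmetry of $\beta$. Scaling $I$ in both $A$ and $B$, and $I^*$ inversely, puts us in the setting of Lemma \ref{lem:line}.

\begin{lemma}\label{lem:rect}
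With the function $g_0$, the locus $h=0$ of $Y$ has series $D^\gamma M(a-\gamma,b-2\gamma,k)$. If $h$ is not identically zero, the locus $h=1$ has series
\[v^{\gamma(a+b-3\gamma)}q^{\gamma^2-1}R^\gamma M(a-\gamma,b-2\gamma,k+\gamma).\]
In the orthogonal case, $-1\in\C^*$ acts on the latter as $(-1)^{a+b-1}$ times the reflection of $K\oplus I$ in $I$.
\end{lemma}

\begin{proof}
Put $n=x'|_I$, and suppose first that $w=0$. The substitutions $\alpha\mapsto\alpha+m\alpha$, for $m:A'\to I$, force $\xi'n=0$. A map $u:B'\to I$ defines a unipotent isometry of $B$, which changes $g_0$ by $\tr(un)-\tr(\xi'u^*p'|_{A'})$, where $u^*:I^*\to B'$ is the adjoint. Neither operation changes $n$ or $p'$.

The second operation forces $n=\pm\xi'^*(p'|_{A'})^*$. The adjoint $\xi'^*$ is injective with image $(\ker\xi')^\perp$, which meets $\ker\xi'$ in zero. Hence $n=0$ and $p'=0$. Now Lemma \ref{lem:row} gives the first claim.

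If $h=1$, then $w$ is invertible. Let $m=w^{-1}p'|_{A'}$, and identify $A'$ with $\ker p'$ by $\alpha\mapsto\alpha-m\alpha$. The restriction of $x'$ to $\ker p'$ is $x''=x'|_{A'}-nm$. The pair $(x'',\Omega)$ is a point of $N(A',B',K\oplus I)$, with the same $\irk$ and with $\rk$ smaller by $\gamma$.

The block of $\Omega$ on $\ker p'\times I$ determines $p|_{\ker p'}$. Also $\tr(p|_I)=\zeta_1(\Omega|_I-n^*\beta)$ for a fixed non-degenerate $\zeta_1$. So the new point, together with $m$, $n$ and the traceless part of $p|_I$, gives coordinates on the locus. In them
\[g_0=\big(\tr(\xi'x'')+\zeta(z)+\zeta_1(\Omega|_I)\big)+\big(\tr(\xi'nm)-\zeta_1(n^*\beta)\big).\]
The first summand is generic. The second is a quadratic form in the $\gamma(a+b-3\gamma)$ variables $(m,n)$. It is non-degenerate because $\xi'$ is onto with non-degenerate kernel. The K\"unneth formula gives the second claim. The last claim holds because $-1$ negates $m$ and $n$.
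\end{proof}

\section{Symplectic case}

In this section $G=\GL(E)\times\Sp(F)$, so $b$ and $\sigma$ are even.

\begin{proposition}\label{prop:symp}
The first series of $M(a,b,k)$ is $P(a,b,\lfloor k/2\rfloor)$, multiplied by $\theta$ if $k$ is odd and $a>b$.
\end{proposition}

\begin{proof}
If $k$ is odd, the slice with its generic function is $N^\flat(a,b,k-1)$, on which $h$ vanishes. By Lemmas \ref{lem:flat} and \ref{lem:column} we may therefore assume that $k=2\kappa$ and $a\le b$. We show that the first series of $D^jM(a,b,k)$ is $P_j(a,b,\kappa)$ for all $j$.

Lemma \ref{lem:K} gives $M(0,b,k)=(\Delta_0,1)\,\Pi_\kappa$, and the first series of $D^j(\Delta_0,1)$ is $\Delta_j$. For $a$ odd, Lemma \ref{lem:rect} gives $M(a,b,k)=DM(a-1,b-2,k)$. For $a\ge2$ even we claim that
\begin{align}
M(a,b,k)&=D^2M(a-2,b-4,k)+tq^{a+b-3}R^2M(a-2,b-4,k+2)\qquad(b>a),\label{eq:rect}\\
M(a,a,k)&=DM(a-2,a-2,k)+tq^{a-1}R\,M^\diamond(a-2,k).\label{eq:square}
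\end{align}
The inequality $\le$ in (\ref{eq:rect}) follows from Lemmas \ref{lem:rect} and \ref{lem:line}. Here $-1$ acts trivially on the cohomology of $\{h=1\}$, as it lies in the connected group $\operatorname{SL}(I)$. The inequality $\le$ in (\ref{eq:square}) follows from Lemmas \ref{lem:square} and \ref{lem:flat}. By Lemma \ref{lem:lower} both are equalities. Applying $D^j$ to these three relations gives (\ref{eq:P1})--(\ref{eq:P3}).
\end{proof}

For either group, the numbers $\rho,\sigma$ attached to an orbit closure containing $O$ satisfy
\begin{equation}\label{eq:adm}
\rho\le a,\qquad\sigma\le k+\rho,\qquad2\rho\le b+\sigma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainsymp}]
The stabilizers are connected, with Levi factors $\Sp(E_0)\times\GL(K)\times\GL(A)\times\Sp(B)$. So the $L_O$ are all the simple objects.

We claim that for $Z\ne\ol O$, the coefficient of $R^\rho T^\tau$ in Proposition \ref{prop:symp} vanishes at $t=0$. We use Lemma \ref{lem:P}(1) and (\ref{eq:adm}). If $\rho=0$, then $\tau>0$ and $k\ge2$, and the claim holds. If $\rho>0$, a non-zero value requires $b=0$. Then $\sigma\ge2\rho$, so it also requires $k\le1$. This leaves $k=\rho=\tau=1$, where the factor $\theta=1-RT$ makes the coefficient zero.

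By the second part of Proposition \ref{prop:morse}, $\mu_O(L_{O'})=0$ for $O'\ne O$. So the characteristic cycles are irreducible, and $\dim\mu_O$ is the multiplicity of $L_O$. The first part of Proposition \ref{prop:morse} now gives the formula.
\end{proof}

The next lemma holds for both groups.

\begin{lemma}\label{lem:lcd}
Let $r<e$, $2r-s\le f-2$ and $p=r+1$. Then $H^j_{\ol O_{r,s}}(S)\cong H^j_{Y_s}(S)$ for $j>ef-p^2+1$. Moreover,
\[ef-p^2\ge\tbinom{e+1}2-\tbinom{e-f+1}2-\tbinom{s+2}2 .\]
\end{lemma}

\begin{proof}
Let $V$ be the locus of matrices of rank exactly $n$, which is smooth of codimension $(e-n)(f-n)$. The only non-zero local cohomology sheaf along $V$ lies in that degree and is filtered by coherent $\mathcal O_V$-modules. The map sending a matrix to its kernel and image is an affine morphism from $V$ to a product of Grassmannians of dimension $n(e+f-2n)$. The set $V\cap Y_s$ is the preimage of a closed set. By Grothendieck's vanishing theorem, $H^j_{V\cap Y_s}(S)=0$ for $j>ef-n^2$. The long exact sequences for $n\ge p$ give the first claim.

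Let $n=\min(e,f)$, so that $p\le n\le f$. The difference of the two sides of the inequality is $nf-\binom{n+1}2+\binom{s+2}2-p^2$. It does not increase if we replace $n$ by $p$, and then $f$ by $2p-s$. The result is $\binom{p-s}2+s+1>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainlcd} in the symplectic case]
Let $Z=Y_s\ne X$. Since the condition on $\rk$ is redundant, we may take $\rho\gg0$ and use Lemma \ref{lem:P}(2). A factor $\theta$ then raises the index of $\Pi$ by one. The index is zero only when $O$ is dense. For $n\ge1$, the coefficient of $T^\tau$ in $\Pi_n$ is non-zero exactly when $\tau<n$, and its lowest degree is then $\binom{2\tau+2}2-1$.

Subtracting degrees from $\codim O$, and using $a+k=e-s'$ and $a-b=e-f+k$, we find that if $L_O$ occurs, the last degree in which it occurs is
\[\tbinom{e-s'}2-\tbinom{e-f+k}2-\tbinom{s-s'+2}2+1 .\]
As $s+2\le\min(e,f)$, this is at most the stated value. Equality is attained by $O_{0,0}$ if $\min(e,f)$ is even, and by $O_{1,0}$ otherwise.

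Now let $r<e$ and $2r-s\le f-2$. By the above and Lemma \ref{lem:lcd}, $\lcd Z\le ef-(r+1)^2+1$. By Lemma \ref{lem:P}(3), $L_{\{0\}}$ occurs in this degree.
\end{proof}

\section{Orthogonal case}

In this section $G=\GL(E)\times\Or(F)$. The point $\phi_0$, the slice $N$ and a generic function $g$ are preserved by
\[H=\Or(E_0)\times\Or(K,\zeta)\times\Or\big((\ker\xi)^\perp\big)\times\Or(\ker\xi).\]
The third factor acts on $B$ and, through $\xi$, on $A$. The first factor acts trivially on $N$. Reflections in the last three factors induce involutions $\iota_K,\iota_A,\iota_B$ on cohomology. They are defined when $k\ge1$, $ab\geq1$ and $b>a$, respectively.

\begin{lemma}\label{lem:sign}
Let $\mathcal L$ be the local system of orientations of the non-degenerate part of $\Omega$, on the locus $\irk=\sigma$ of the slice of type $(a,b,k)$. Then $M_\sigma(a,b,k+1)$ is $v^\sigma$ times the pair of series of this locus with coefficients in $\mathcal L$. The involution $\iota_K$ acts on it by $(-1)^\sigma$.
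\end{lemma}

\begin{proof}
Write $K=K'\oplus\C\nu_0$ and $g=g'+\Omega(\nu_0,\nu_0)$. Let $\Omega'$ and $\ell$ be the restrictions of $\Omega$ and $\Omega(\cdot,\nu_0)$ to $K'\oplus A$. Where $\rank\Omega'<\sigma$, the entry $\Omega(\nu_0,\nu_0)$ is free and the contribution is zero. Where $\rank\Omega'=\sigma$, the row $\ell$ ranges over the row space of $\Omega'$ and does not affect $\rk$. There $\Omega(\nu_0,\nu_0)$ is the non-degenerate quadratic form in $\ell$ dual to $\Omega'$. This gives the first claim. The second holds because the reflection in $\nu_0$ negates $\ell$.
\end{proof}

The next lemma reduces even $\sigma$ to odd $\sigma$. For $b\ge1$, let $\iota=\iota_B$ if $b>a$, and $\iota=\iota_A$ if $b\le a$.

\begin{lemma}\label{lem:parity}
Let $b\ge1$.
\begin{enumerate}
\item For $\sigma$ odd, $\iota$ acts on $M_\sigma(a,b,k)$ by $(-1)^k$.
\item Let $k'\in\{k,k+1\}$. The part of $\sum_\tau M_{2\tau}(a,b,k)T^\tau$ on which $\iota=(-1)^{k'}$ is $v^{-k'}M(a,b-1,k')$, except that it is $v^{-k}M^\diamond(b-1,k)$ if $k'=k$ and $a\ge b$. For $b>a$ this identification respects $\iota_A$.
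\item For $a\ge b$ we have $M(N^\flat(a,b-1,k))=qM^\diamond(b-1,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:line} to $N^\flat(a,b-1,k)$, with the bound $\irk\le\sigma+1$. We have $\Phi=M_{\sigma+1}(a,b-1,k+1)$, using Lemma \ref{lem:column} if $a\ge b$. By Lemma \ref{lem:sign}, $-1$ acts on $\Phi$ by $(-1)^{\sigma+1}$.

On $\{h=1\}$ put $\ell=\Omega(\cdot,\nu_0)$. Replace $\Omega$ by $\Omega-\ell^2$ on $K'\oplus A$, and add the row $\sqrt{-1}\,\ell|_A$ to $x$. This identifies $\{h=1\}$ with the product of the slice of type $(a,b,k)$ and the space of the $\ell|_{K'}$. It preserves $\rk$ and lowers $\irk$ by one. The function $g_0$ becomes the sum of a generic function and the quadratic form $\zeta(\ell^2|_{K'})$. So $\Psi=v^kM_\sigma(a,b,k)$, and $-1$ acts as $(-1)^k\iota$.

For $\sigma$ odd we have $\Phi^-=0$, hence $\Psi^-=0$, which is (1). For $\sigma$ even we have $\Phi^+=0$. Then (2) and (3) follow from Lemma \ref{lem:line}, with $\Gamma$ given by Lemma \ref{lem:flat}.
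\end{proof}

Write $M(a,b,k)=W(a,b,k)+W'(a,b,k)$, where $\iota_A=(-1)^k$ on $W$ and $\iota_A=(-1)^{k+1}$ on $W'$. If $ab=0$ we put $W=M$.

\begin{proposition}\label{prop:orth}
The first series of $W(a,b,k)$ is
\[\begin{cases}v^kP(a,b,k/2)&\text{if $k$ is even},\\ tv^{b+k-1}R\,P(a-1,b-1,(k+1)/2)&\text{if $k,b$ are odd and $a\ge1$},\\0&\text{otherwise.}\end{cases}\]
If $b>a\ge1$ and $b-a$ is odd, then $W'(a,b,k)=v^{a+b-2}R\,W(a-1,b-2,k+1)$. Otherwise $W'=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:column} we may assume $a\le b$. If $a=b$, then $W'=0$ by Lemma \ref{lem:parity}(1).

Let $b>a\ge1$, and apply Lemmas \ref{lem:line} and \ref{lem:rect} with $\gamma=1$. The element $-1$ acts on $M(a,b,k)$ as $\iota_A\iota_B=(-1)^k\iota_A$, so $\Phi^+=W$ and $\Phi^-=W'$. By Lemma \ref{lem:sign} it acts on $\Psi$ by $(-1)^{a+b}$. For $b-a$ odd we get
\begin{equation}\label{eq:odd}
W(a,b,k)=DM(a-1,b-2,k),\qquad W'(a,b,k)=v^{a+b-2}R\,M(a-1,b-2,k+1).
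\end{equation}
For $b-a$ even we get $W'=0$ and
\begin{equation}\label{eq:even}
M(a,b,k)\le DM(a-1,b-2,k)+tv^{a+b-3}R\,M(a-1,b-2,k+1).
\end{equation}
This proves the claim about $W'$.

Suppose that $a\ge2$ in (\ref{eq:even}). A reflection of $A'$ acts with determinant $1$ on the variables $(m,n)$ of Lemma \ref{lem:rect}, so (\ref{eq:even}) respects $\iota_A$. Take the part where $\iota_A=(-1)^k$ and substitute (\ref{eq:odd}). This gives the inequality $\le$ in
\begin{equation}\label{eq:rectO}
M(a,b,k)=D^2M(a-2,b-4,k)+tq^{a+b-4}R^2M(a-2,b-4,k+2),
\end{equation}
and Lemma \ref{lem:lower} gives equality. Likewise, Lemmas \ref{lem:square}, \ref{lem:parity}(3) and \ref{lem:lower} show that (\ref{eq:square}) holds unchanged.

It remains to treat $a\le1$. By Lemma \ref{lem:K}, $M(0,b,k)$ is $v^k(\Delta_0,1)\Pi_{k/2}$ for $k$ even, and zero for $k$ odd. For $b$ odd we claim that
\[M(1,b,k)=DM(0,0,k)+tv^{b-2}R\,M(0,0,k+1).\]
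For $b\ge3$ this is (\ref{eq:even}), which is an equality because one of its terms vanishes. For $b=1$, direct inspection gives $M(1,1,0)=(1,1+tR)\Pi_0$, and Lemma \ref{lem:sign} gives $M(1,1,1)=tvR\,(\Delta_0,1)$. Lemma \ref{lem:K} then gives the claim for all $k$.

Now induct on $a$, comparing (\ref{eq:odd}), (\ref{eq:rectO}) and (\ref{eq:square}) with (\ref{eq:P1})--(\ref{eq:P3}). For $k$ even, the first series of $D^jW(a,b,k)$ is $v^kP_j(a,b,k/2)$. For $k,b$ odd and $a\ge1$, it is $tv^{b+k-1}q^jR\,P_j(a-1,b-1,(k+1)/2)$. In the remaining cases it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainorth}]
The stabilizer of $\phi_0$ has Levi factor $\Or(E_0)\times\GL(K)\times\GL(A)\times\Or(B)$. The characters of its component group are the products of $\det_{E_0}$ and $\det_B$. Their restrictions to $H$ are distinct, and we call these restrictions \emph{orbital}. A character of the component group of $H$ is orbital if and only if it is $1$ on $\iota_K$ and takes equal values on $\iota_A$ and $\iota_B$, whenever these are defined.

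We first compute the orbital part of $M_\sigma(a,b,k)$. As $\Or(E_0)$ acts trivially, only the characters $1$ and $\det_B$ can occur.

Let $\sigma$ be odd. By Lemma \ref{lem:sign} the orbital part vanishes for $k>0$. For $k=0$ it is $W(a,b,0)$, with trivial character, by Lemma \ref{lem:parity}(1).

Let $\sigma$ be even, so that $\iota_K=1$. For $b\ge1$ and $k'\in\{k,k+1\}$, Lemma \ref{lem:parity}(2) shows that the part with character $\det_B^{k'}$ has the first series of $v^{-k'}W(a,b-1,k')$, multiplied by $\theta$ if $k'=k$ and $a\ge b$. For $b=0$ we use $M_\sigma(a,0,k)=M_\sigma(0,0,k)=M_\sigma(0,1,k)$. By Proposition \ref{prop:orth}, these are the series in the theorem.

By Proposition \ref{prop:morse}, it remains to show that $\mu_O(L)$ contains no orbital character when $L$ is simple with support $Z=\ol O_{r,s}\ne\ol O$. Twisting by $\det_F$ permutes the orbital characters. So we may assume that $L$ is given by the trivial local system on $O_{r,s}$, or by the local system of orientations of the non-degenerate part of $\phi^*\beta$. By Proposition \ref{prop:morse} and Lemma \ref{lem:sign}, it suffices to show the following. For $\tilde k\in\{k,k+1\}$, the coefficient of $R^\rho$ in the first series of $M_\sigma(a,b,\tilde k)$ has no $H$-orbital part at $t=0$. We again use Lemma \ref{lem:P}(1) and (\ref{eq:adm}).

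If $\sigma$ is odd, only $k=0$ matters. The series $W(a,b,1)$ is divisible by $t$. For $W(a,b,0)$, (\ref{eq:adm}) gives $1\le\rho\le\min(a,b)$, so the coefficient vanishes at $t=0$.

If $\sigma$ is even, the series for $\det_B$ is divisible by $t$. Consider the series for the trivial character. If $\rho=0$, then $k\ge\sigma>0$ and the coefficient vanishes at $t=0$. If $\rho>0$, a non-zero value requires $b\le1$. Then $\sigma\ge2\rho$, so it also requires $\tilde k=0$. This contradicts $\sigma\le k+\rho$.
\end{proof}

\begin{corollary}\label{cor:cc}
The characteristic cycle of $L_{O_{r,s}}$ is the sum, with multiplicity one, of the conormal varieties of the orbits $O_{r-i,s-j}$ with $i,j\in\{0,1\}$, subject to two conditions. The value $i=1$ is allowed exactly when $r>s$ and $f-e-r+s$ is odd and positive. The value $j=1$ is allowed exactly when $r-s$ is odd, $s\ge1$ and $2r-s<f$.
\end{corollary}

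\begin{proof}
By the preceding proof, the only factor of $H^\bullet_Z(S)$ with $t$-exponent zero is a single copy of $L_{O_{r,s}}$. So its Morse groups are obtained by putting $t=0$ in Proposition \ref{prop:orth} and Lemma \ref{lem:parity}(2). Subject to (\ref{eq:adm}), exactly three kinds of terms with $(\rho,\sigma)\ne(0,0)$ remain, each of dimension one. From $W$ we get $(\rho,\sigma)=(0,1)$ with $k$ even. From $W'$ we get $(1,1)$ with $k$ odd and $b-a$ odd and positive, and $(1,0)$ with $b-a$ even and positive. These are the stated orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainlcd} in the orthogonal case]
Let $Z=Y_s$ with $s<\min(e,f)$, and argue as in the symplectic case.

For $\sigma$ even, Lemma \ref{lem:P}(2) shows that a series of Theorem \ref{mainorth} survives for $\rho\gg0$ exactly when $a=0$, or $a\ge b$, or $b-a$ is odd. It then becomes a monomial times $\Pi_n$, where $n=\lceil(\min(a,b)+k)/2\rceil$. If $\tau<n$, the last degree in which $O$ contributes is
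\[\tbinom{e-s'+1}2-\tbinom{e-f+k+1}2-\tbinom{s-s'+2}2+1 .\]
This is non-increasing in $s'$ and $k$. For $s'\in\{0,1\}$ of the parity of $s$, its value at $k=0$ is attained: take $k=1$ if $f-e$ is even and positive, and $k=0$ otherwise.

For $\sigma$ odd we need $k=0$, with $b$ and $\min(a,b)$ even. The last degree is then
\[\tbinom{e-s'}2-\tbinom{e-f}2-\tbinom{s-s'+1}2+1 .\]
This exceeds the maximum for even $\sigma$ only when $s'=0$, $s$ is odd, $f$ is even and $e>f$. In that case the origin does contribute. This proves the formulas for $Y_s$.

Both formulas are at most $\binom{e+1}2-\binom{e-f+1}2-\binom{s+2}2+1$. So for $r<e$ and $2r-s\le f-2$, Lemma \ref{lem:lcd} gives $\lcd Z\le ef-(r+1)^2+1$. By Lemma \ref{lem:P}(3), $L_{\{0\}}$ occurs in this degree: use $P(e,f,0)$ for $s$ odd, and $P(e,f-1,0)$ for $s$ even.
\end{proof}

We finish with the orbit closures that appear only for $\SO(F)$. Let $f=2n$ with $n\le e$, and write $\ol O_{n,0}=Z^+\cup Z^-$ for the decomposition into irreducible components.

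\begin{proposition}\label{prop:SO}
The intersection cohomology module of $Z^\pm$ occurs once in $H^\bullet_{Z^\pm}(S)$, in degree $\codim Z^\pm$. The other composition factors are given by
\[m_{Z^\pm}(L_O)=m_{\ol O_{n-1,0}}(L_O^-),\qquad O=O_{k,0},\quad k<n .\]
\end{proposition}

\begin{proof}
The first claim follows by restricting to the smooth locus. We have $Z^+\cap Z^-=\ol O_{n-1,0}$, and a reflection exchanges $Z^+$ and $Z^-$. So the Mayer--Vietoris sequence takes the $G$-equivariant form
\[\cdots\to H^j_{\ol O_{n-1,0}}(S)\otimes\det\nolimits_F\to H^j_{Z^+}(S)\oplus H^j_{Z^-}(S)\to H^j_{Y_0}(S)\to\cdots.\]
The orbit $O$ has $a\ge1$ and even $b\ge2$. By Theorem \ref{mainorth} and Lemma \ref{lem:P}(2), $L_O$ does not occur in $H^\bullet_{Y_0}(S)$. Since $L_O=L_O^-\otimes\det_F$, its multiplicity in the middle term is that of $L_O^-$ in $H^j_{\ol O_{n-1,0}}(S)$, weight by weight. The middle term is induced from $\GL(E)\times\SO(F)$, so this is also the multiplicity of $L_O$ in $H^j_{Z^\pm}(S)$.
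\end{proof}

\begin{thebibliography}{JPSW25}

\bibitem[Bre72]{bre} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[FSY22]{fsy} J.~Fres\'an, C.~Sabbah, and J.-D. Yu, \emph{Hodge theory of Kloosterman connections}, Duke Math. J. \textbf{171} (2022).

\bibitem[GM88]{gm} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[JPSW25]{jpsw} J.~Jeffries, V.~Pandey, A.~K. Singh, and U.~Walther, \emph{The arithmetic rank of determinantal nullcones}, arXiv:2509.20470.

\bibitem[Kac80]{kac} V.~G. Kac, \emph{Some remarks on nilpotent orbits}, J. Algebra \textbf{64} (1980).

\bibitem[KS90]{kash} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[KS11]{ks} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011).

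\bibitem[L\H{o}r23]{lor} A.~C. L\H{o}rincz, \emph{Singularities of orthogonal and symplectic determinantal varieties}, arXiv preprint, 2023.

\bibitem[Lov05]{lov} S.~Lovett, \emph{Orthogonal and symplectic analogues of determinantal ideals}, J. Algebra \textbf{291} (2005).

\bibitem[LP23]{lp} A.~C. L\H{o}rincz and M.~Perlman, \emph{Equivariant $\D$-modules on $2\times2\times n$ hypermatrices}, arXiv:2309.07697.

\bibitem[LR20]{lr} A.~C. L\H{o}rincz and C.~Raicu, \emph{Iterated local cohomology groups and Lyubeznik numbers for determinantal rings}, Algebra Number Theory \textbf{14} (2020).

\bibitem[Per21]{per1} M.~Perlman, \emph{Mixed Hodge structure on local cohomology with support in determinantal varieties}, arXiv:2102.04369.

\bibitem[Per26]{per2} M.~Perlman, \emph{Local cohomology with Schubert support on compact Hermitian symmetric spaces}, arXiv:2609.22960.

\bibitem[RW14]{rw1} C.~Raicu and J.~Weyman, \emph{Local cohomology with support in generic determinantal ideals}, Algebra Number Theory \textbf{8} (2014).

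\bibitem[RW16]{rw2} C.~Raicu and J.~Weyman, \emph{Local cohomology with support in ideals of symmetric minors and Pfaffians}, J. Lond. Math. Soc. \textbf{94} (2016).

\bibitem[Sai90]{sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[Tim19]{tim} K.~Timchenko, \emph{Characteristic cycles for $K$-orbits on Grassmannians}, arXiv:1910.11120.

\end{thebibliography}

\end{document}
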